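\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\set}[2]{\{#1 \colon #2\}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\covM}{\mathbf{cov}(\mathcal{M})}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}}
\newcommand{\spB}{\mathfrak{sp}(\mathrm{Borel})}
\newcommand{\spC}{\mathfrak{sp}(\mathrm{closed})}
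\newcommand{\spG}{\mathfrak{sp}(G_\delta)}

\begin{document}

\title[The closed partition spectrum]{The closed partition spectrum with an arbitrary minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove it is consistent that the least uncountable size of a partition of $\mathbb R$ into closed sets is $\aleph_\omega$. More generally, assuming $\mathsf{GCH}$ and that $0^\dagger$ does not exist, we determine exactly which sets of cardinals are the closed partition spectrum of a ccc extension. We also show that the $G_\delta$ partition spectrum need not begin at $\mathbf{cov}(\mathcal M)$, and need not be a final segment of the Borel partition spectrum.
\end{abstract}

\maketitle

\section{Introduction}

For a pointclass $\Gamma$, write
$$\mathfrak{sp}(\Gamma)=\set{\kappa>\aleph_0}{\R\text{ has a partition into }\kappa\text{ nonempty sets from }\Gamma}.$$
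Our subject is the \emph{closed partition spectrum} $\spC$, whose least member is denoted $\aT$. Three constraints on this set are known.

\begin{enumerate}
\item Its largest member is $\cc$.

\smallskip\noindent Thus it has a maximum, and the maximum has uncountable cofinality.

\smallskip
\item It is closed under singular limits.

\smallskip\noindent That is, it contains every singular cardinal in which it is unbounded. This is due to Brian \cite[Corollary 2.7]{BBP}.

\smallskip
\item If $0^\dagger$ does not exist, it contains the successor of each of its members of countable cofinality.

\smallskip\noindent This is also due to Brian \cite[Corollary 5.5]{Brian}.
\end{enumerate}

Accordingly, call a set $C$ of uncountable cardinals \emph{admissible} if it has a maximum of uncountable cofinality, is closed under singular limits, and contains $\kappa^+$ whenever $\kappa\in C$ and $\cf(\kappa)=\w$. Two theorems go in the converse direction. Each assumes \gch, and produces a ccc extension in which $\spC$ is a given admissible set $C$.

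\begin{enumerate}
\item[(4)] This can be done if $\min C$ is regular and $|C|<\min C$.

\smallskip\noindent See Brian \cite[Section 3]{BBP}.

\smallskip
\item[(5)] This can be done if $\aleph_1\in C$.

\smallskip\noindent See Fischer and Schembecker \cite{FS2}. In their models $\spB=C$ as well, by \cite[Lemma 5.4]{Brian}.
\end{enumerate}

In both results the cardinals below $\min C$ are excluded by the inequality $\dd\leq\aT$. That method cannot work when $\min C$ has countable cofinality, because $\dd$ does not. Brian asked whether $\aT$ can have countable cofinality at all \cite[Question 2.9]{BBP}. Fischer and Schembecker \cite{FS2} repeated the question, asked whether $\aT$ can be a singular cardinal of uncountable cofinality below $\cc$, and set the goal of a complete classification of the possible spectra. We answer both questions by removing the extra hypotheses from (4) and (5).

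\begin{maintheorem}
Assume \gch, and let $C$ be any admissible set of cardinals. There is a ccc forcing extension in which
$$\spC=\spG=\set{\kappa\in\spB}{\kappa\geq\min C}=C.$$
\end{maintheorem}

\noindent Taking $C=\{\theta,\theta^+\}$, we see that $\aT$ can be any uncountable cardinal $\theta$. For example, we obtain a model of
$$\covM=\dd=\aleph_2<\aT=\aleph_\w<\cc=\aleph_{\w+1}.$$
Since ccc forcing preserves cofinalities and the nonexistence of $0^\dagger$, the theorem combines with (1)--(3) to give the classification.

\begin{corollary}
Assume that \gch\ holds and $0^\dagger$ does not exist. A set of cardinals is the closed partition spectrum of some ccc extension if and only if it is admissible.
\end{corollary}

We also answer two questions about $G_\delta$ sets. Fremlin and Shelah \cite{FrSh} proved that $\covM\leq\min\spG$, with equality if $\covM=\aleph_1$. Brian asked whether equality always holds, and whether $\spG$ is a final segment of $\spB$ \cite[Questions 5.6 and 5.7]{Brian}. The model displayed above refutes the first statement, and Theorem~\ref{thm:final} refutes the second.

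Some models of $\dd<\aT$ were known before. Miller's model \cite{Miller} has $\dd=\aleph_1<\aT=\aleph_2$ (see \cite{Spinas}). Shelah's ultrapower model \cite{Shelah}, built from a measurable cardinal, has $\aleph_1<\dd<\aT=\cc$ (see \cite{BBP,FS1}), and its averaging argument applies to $G_\delta$ sets too. Our difficulty is to destroy all small partitions while retaining one of a prescribed size below $\cc$.

We iterate the forcing used in \cite{Miller,BM,BBP,FS2} along an ill-founded linear order. This is a simple instance of Shelah's template method \cite{Shelah,Brendle02}, with which Brendle \cite{Brendle03} obtained $\mathfrak a=\aleph_\w$; see also \cite{FT,Mejia}. Our iterands are not Suslin, so it is not automatic that subiterations are complete suborders. Fischer and Schembecker proved this for certain subiterations of an iteration of length $\w_1$, and identified longer iterations as the obstacle to improving (5). We overcome it by placing $\aleph_1$ Cohen reals before each step. The other new ingredient is a pressing-down argument that destroys small partitions, for which we need to move only one Cohen real rather than average arbitrary names.

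Section~\ref{sec:prelim} treats a single step of the iteration, and Section~\ref{sec:iteration} constructs the iteration. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:Gdelta} contains the second result on $G_\delta$ sets.

\section{Preliminaries: covering reals with $F_\sigma$ sets}\label{sec:prelim}

Unless stated otherwise, a real is a member of $2^\w$. Borel sets are identified with their codes and reinterpreted in extensions. The following result lets us change the underlying space.

\begin{lemma}[{\cite[Theorems 2.1 and 2.4]{BBP}}]\label{lem:space}
Let $X$ be an uncountable Polish space and $\kappa$ an uncountable cardinal. Then $\kappa\in\spB$ if and only if $X$ has a partition into $\kappa$ Borel sets, and $\kappa\in\spC$ if and only if $X$ has a partition into $\kappa$ $F_\sigma$ sets.
\end{lemma}

Let $\QQ$ be a suborder of $\PP$. A \emph{reduction} of $p\in\PP$ to $\QQ$ is a condition in $\QQ$ all of whose extensions in $\QQ$ are compatible with $p$. We write $\QQ\lessdot\PP$ if every $p\in\PP$ has a reduction, and conditions incompatible in $\QQ$ are incompatible in $\PP$. In that case, for $\QQ$-generic $G$, the quotient $\PP/G$ consists of the conditions compatible with every member of $G$. Equivalently, these are the conditions having a reduction in $G$.

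A \emph{stem} is a finite set $u\sub\w\times2^{<\w}$. It \emph{excludes} a pair $(k,y)\in\w\times2^\w$ if $(k,s)\in u$ for some $s\sub y$. For $Y\sub2^\w$, let $\Sf(Y)$ consist of the pairs $(u,w)$ such that $u$ is a stem, $w\sub\w\times Y$ is finite, and $u$ excludes no member of $w$. A condition is extended by enlarging $u$ and $w$. This is a form of almost disjoint coding \cite{MS}. Two conditions are compatible exactly when their coordinatewise union is a condition. In particular, the conditions with a given stem form a centered set. A generic filter determines closed sets
$$K_k=\set{y}{\text{no stem occurring in the filter excludes }(k,y)}$$
and an $F_\sigma$ set $F=\bigcup_{k<\w}K_k$.

\begin{lemma}\label{lem:step}
The set $F$ is meager and contains $Y$. It is disjoint from every closed set of the ground model that is disjoint from $Y$. It is null for every Borel probability measure of the ground model that has no atom in $Y$.
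\end{lemma}
\begin{proof}
Given $(u,w)$ and $y\in Y$, we may add $(k,y)$ to $w$ for some $k$ not mentioned in $u$. So $Y\sub F$. Given $(u,w)$, $k$ and $n$, we may add to $u$ every $(k,s)$ with $s\in2^n$ such that no real mentioned in $w$ extends $s$. This forces $K_k$ into the union of the basic sets $[y\rest n]$, for $y$ mentioned in $w$. Taking $n$ large gives the remaining assertions by density.
\end{proof}

In the next two lemmas, $M$ is obtained by adding $\aleph_1$ Cohen reals to a model $M_0$, and $N$ is a forcing extension of $M$. We fix a family $\F\in M_0$ of $F_\sigma$ sets, and call a real \emph{uncovered} if it lies in no member of $\F$.

\begin{lemma}\label{lem:cohen}
Let $H\sub(2^\w)^n$ be a closed set coded in $M$. If $H$ contains a tuple of uncovered reals in $N$, then it contains one in $M$.
\end{lemma}
\begin{proof}
Choose an intermediate model $M_1\supseteq M_0$ in which $H$ is coded, such that $M$ contains a Cohen real over $M_1$. Work in $M_1$. Call a set \emph{negligible} if it is contained in a countable union of sets of the form $\set{\bar x}{x_l\in F}$, where $l<n$ and $F\in\F$. Let $H'$ be what remains of $H$ after deleting all its negligible relatively open subsets. Then $H\setminus H'$ is negligible.

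If $H'$ were empty, then $H$ would be covered by countably many of the sets above. This is a $\mathbf\Pi^1_1$ statement, so it would hold in $N$, contrary to the hypothesis. Thus $H'\neq\emptyset$, and no nonempty relatively open subset of $H'$ is negligible. Each $\set{\bar x}{x_l\in F}$ is therefore meager in $H'$. A point of $H'$ that is Cohen generic over $M_1$ is as required.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $Y$ be the set of all uncovered reals of $M$, and let $Y'\in N$ be a set of uncovered reals containing $Y$. If $G'$ is $\Sf(Y')$-generic over $N$, then $G=G'\cap\Sf(Y)$ is $\Sf(Y)$-generic over $M$. Furthermore, a closed set coded in $N$ that contains a real of $M[G]$ also contains a real of $M$.
\end{lemma}
\begin{proof}
Let $\mathcal C\in M$ be a subset of $\Sf(Y)$. We claim that if $(u,w)\in\Sf(Y')$ is incompatible with every member of $\mathcal C$, then so is some condition in $\Sf(Y)$ with stem $u$. Write $w=\set{(k_l,y_l)}{l<n}$. Consider the tuples $\bar x$ for which $(u,\set{(k_l,x_l)}{l<n})$ is a condition of $\Sf(2^\w)$ incompatible with every member of $\mathcal C$. Each of these requirements is clopen in $\bar x$, so the tuples form a closed set coded in $M$. It contains $\bar y$, and Lemma~\ref{lem:cohen} proves the claim.

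It follows that maximal antichains of $\Sf(Y)$ lying in $M$ are maximal in $\Sf(Y')$. Hence $G$ is generic.

Now suppose $K$ is a closed set coded in $N$, that $\dot z\in M$ is an $\Sf(Y)$-name for a real, and that $(u,w)\in\Sf(Y')$ forces $\dot z\in K$. In $M$, let $T$ be the tree of strings $t$ such that no condition of $\Sf(Y)$ with stem $u$ forces $t\not\sub\dot z$. Those conditions form a centered set, so $T$ has a node of every length. Choose a branch $z_0\in M$. For $t\sub z_0$, apply the claim to the set of conditions forcing $t\sub\dot z$. It shows that $(u,w)$ is compatible with one of them, and so $[t]\cap K\neq\emptyset$. Thus $z_0\in K$.
\end{proof}

The last lemma of this section extends the theorem of Fremlin and Shelah \cite{FrSh} from partitions to partitions of unity. Their case is the one needed for the main theorem, and the extension is used in Section~\ref{sec:Gdelta}.

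\begin{lemma}\label{lem:unity}
Let $X$ be a Polish space, and let $\phi_\xi\colon X\to[0,1]$, for $\xi<\nu$, satisfy $\sum_\xi\phi_\xi=1$. For finite $a\sub\nu$ put $\phi_a=\sum_{\xi\in a}\phi_\xi$, and suppose that all the sets $\set{x}{\phi_a(x)\geq r}$ are $G_\delta$. If uncountably many $\phi_\xi$ are not identically $0$, then there are $\varepsilon\in(0,1)$ and a continuous $h\colon\w^\w\to X$ such that each of the sets
$$E_a=\set{x}{\phi_a(x)\geq1-\varepsilon}$$
has nowhere dense preimage under $h$. In particular, $\covM\leq\nu$.
\end{lemma}
\begin{proof}
Fix $\varepsilon\in(0,1)$ such that uncountably many $\phi_\xi$ take a value above $\varepsilon$. Call a subset of $X$ \emph{small} if only countably many $\phi_\xi$ take a value above $\varepsilon$ on it. The small sets form a proper $\sigma$-ideal containing the singletons. Every $E_a$ is small, since $\phi_\xi\leq\varepsilon$ on $E_a$ for $\xi\notin a$. Call a nonempty closed set \emph{large} if none of its nonempty relatively open subsets is small. Every $F_\sigma$ set that is not small contains a large set.

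For large $K$, let $\Xi(K)$ be the set of $\xi$ such that $\phi_\xi$ is positive on a nonmeager subset of $K$. This set is countable. Otherwise, for some $r>0$, infinitely many $\phi_\xi$ would be at least $r$ on comeager subsets of one nonempty relatively open subset of $K$.

Fix a countable base for $X$. By closing off in $\w$ steps, we find a nonempty countable family $\mathcal D$ of large sets with the following property. Whenever $K\in\mathcal D$, a basic open set $U$ meets $K$, and $a$ is a finite subset of $\Xi=\bigcup_{K'\in\mathcal D}\Xi(K')$, some member of $\mathcal D$ is contained in $(K\cap U)\setminus E_a$.

Let $a$ be any finite subset of $\nu$, and let $K\in\mathcal D$. Choose $K'\in\mathcal D$ contained in $K\setminus E_{a\cap\Xi}$. The functions $\phi_\xi$ with $\xi\in a\setminus\Xi$ vanish on a comeager subset of $K'$, so $E_a\cap K'$ is meager in $K'$. Being $G_\delta$, it is not dense in $K'$. Hence some member of $\mathcal D$ is contained in $K\setminus E_a$.

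Fix a complete metric on $X$. The decreasing sequences $\langle K_n\colon n<\w\rangle$ from $\mathcal D$ with $\operatorname{diam}K_n\leq2^{-n}$ form a space homeomorphic to $\w^\w$. Let $h$ send such a sequence to the point in its intersection. Then $h$ is continuous, and $h^{-1}[E_a]$ is nowhere dense by the previous paragraph. The last assertion holds because the sets $E_a$ cover $X$.
\end{proof}

\begin{corollary}\label{cor:meager}
If $\nu\in\spG$, then $2^\w$ has a partition into at most $\nu$ meager Borel sets.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:unity} to the indicator functions of the members of the partition, and pull the partition back by $h$. Then identify $\w^\w$ with a co-countable subset of $2^\w$.
\end{proof}

\section{The iteration}\label{sec:iteration}

Throughout this section, fix the following data:
\begin{itemize}
\item[$\circ$] a regular uncountable cardinal $\mu$;
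\item[$\circ$] a regular uncountable cardinal $\kappa_\delta$ for each member $\delta$ of the set $S=\set{\delta<\mu}{\cf(\delta)=\w_1}$;
\item[$\circ$] pairwise disjoint infinite sets $J$ and $Z_j$, for $j\in J$, with union $Z$.
\end{itemize}

A \emph{block} is a well ordered set of type $\w_1\cdot\w_1$. We use pairwise disjoint blocks of two kinds. For each $\alpha<\mu$ there is a \emph{main} block $b_\alpha$, of \emph{level} $\alpha$. For each $\delta\in S$ and $\gamma<\kappa_\delta$ there is an \emph{inserted} block $b_{\delta,\gamma}$, of level $\delta$. The blocks are ordered first by level. Within a level $\delta\in S$, the inserted blocks come before the main block, in the reverse of the order of $\kappa_\delta$:
$$\cdots<b_{\delta,2}<b_{\delta,1}<b_{\delta,0}<b_\delta.$$
The purpose of this reversal is that, given fewer than $\kappa_\delta$ blocks of level $\delta$, there is always another one in front of them.

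The linear order $I$ of \emph{coordinates} consists of $Z$, well ordered with $J$ first, followed by the blocks in their order. A coordinate is a \emph{covering coordinate} if it occupies a position of cofinality $\w_1$ in a block. All other coordinates are \emph{Cohen coordinates}. For $A\sub I$ we write $A_{<i}=\set{i'\in A}{i'<i}$, and similarly $A_{\leq i}$.

Call $\alpha<\mu$ a \emph{limit level} of a set $L$ of blocks if, for every $\beta<\alpha$, infinitely many members of $L$ lie between $b_\beta$ and $b_\alpha$. Vacuously, $0$ is a limit level of every $L$. We shall use three kinds of subsets of $I$.
\begin{itemize}
\item[$\circ$] A \emph{frame} is a set $W\cup\bigcup L$, where $W\sub Z$ contains $j$ whenever it meets $Z_j$, and $L$ is a set of blocks containing $b_\alpha$ for each of its limit levels $\alpha$. It is \emph{small} if $W$ and $L$ are countable.
\item[$\circ$] A \emph{segment} is an initial segment of a frame.
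\item[$\circ$] A \emph{past} of $i\in I$ is a set $D=A_{<i}$, where $A$ is a frame containing $i$. If $i$ lies in an inserted block of level $\delta$, we also require that $D$ meet only finitely many blocks of level $\delta$.
\end{itemize}
Frames are closed under finite unions and intersections, under adding one block, and under deleting inserted blocks. Countably many small frames, or countably many coordinates, are contained in a single small frame. If $D$ is a past of $i$ and $A$ is a frame containing $i$, then $A\cap D$ is a past of $i$.

\begin{lemma}\label{lem:pasts}
\ 
\begin{enumerate}
\item Let $E$ be a segment and $i\in E$. The pasts of $i$ contained in $E$ form a nonempty directed family. If $D\sub E$ is a past of some $i'\in E_{<i}$, then $D\cup\{i'\}$ is contained in a member of this family.
\item The relation ``$D\sub E$ and $D$ is a past of a member of $E$'' is well founded on segments.
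\item Let $D$ be a past of $i\notin Z$, let $A$ be a frame with $i\notin A$, and let $B=A\cap D$. Then $B$ has uncountable cofinality, and there are cofinally many covering coordinates $i'\in B$ such that $B_{<i'}$ is a past of $i'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $i$ is not in an inserted block, then $E_{<i}$ is itself a past of $i$. Otherwise, delete from $E_{<i}$ all but finitely many blocks of the level of $i$, keeping the one containing $i$ and any that meet $D\cup\{i'\}$.

(2) An infinite descending chain gives coordinates $i_0>i_1>\cdots$, where some past of $i_n$ contains $i_m$ for all $m>n$. Their levels are eventually constant, so they run through infinitely many inserted blocks of one level. This contradicts the definition of a past.

(3) Write $B=A'_{<i}$, where $A'$ is a frame omitting the block $b$ that contains $i$. Let $L$ be the set of blocks of $A'$ below $b$, and note that $b_0\in L$. Suppose $\alpha$ is a limit level of $L$ and $b_\alpha\notin L$. Since $b_\alpha\sub A'$, the block $b$ must be an inserted block of level $\alpha$. So in this situation $\cf(\alpha)=\w_1$, and $L$ has only finitely many blocks of level $\alpha$.

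If $L$ has a largest block, then by this observation $L$ has only finitely many blocks of that level, or the largest block is a main block. In either case every covering coordinate of that block is as required. If $L$ has no largest block, then the supremum $\alpha$ of its levels is not attained. Thus $\alpha$ is a limit level with $b_\alpha\notin L$, and $\cf(\alpha)=\w_1$. The limit levels of $L$ below $\alpha$ are then cofinal in $\alpha$, and we use the covering coordinates of their main blocks.
\end{proof}

The \emph{rank} of a segment is its rank in the relation from (2). It is monotone under inclusion. We define a poset $\PP_E$ for each segment $E$ by recursion on rank, proving Lemma~\ref{lem:main} below at the same time.

Conditions are finite functions with domain contained in $E$, and the empty function is a condition. A nonempty $p$, with $i=\max\dom(p)$, is a condition if there is a past $D\sub E$ of $i$ such that $p\rest I_{<i}\in\PP_D$ and one of the following holds.
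\begin{itemize}
\item[$\circ$] $i$ is a Cohen coordinate and $p(i)\in2^{<\w}$.
\item[$\circ$] $i$ is a covering coordinate and $p(i)=(u,w)$, where $u$ is a stem, $w$ is a finite set of pairs $(k,\dot y)$ with $\dot y$ a nice $\PP_D$-name for a real, and $p\rest I_{<i}$ forces in $\PP_D$ that $(u,w)\in\Sf(Y_D)$.
\end{itemize}
We say that $D$ \emph{witnesses} $p$. A condition is extended by enlarging its domain, lengthening its strings, and enlarging its sets $u$ and $w$. Clearly $\PP_B\sub\PP_E$ when $B\sub E$.

It remains to define $Y_D$. Write $G_D$ for the generic filter on $\PP_D$. It determines a real $c_i$ for each Cohen coordinate $i\in D$. It also determines a \emph{piece} $F_i$ for each $i\in D$, as follows.
\begin{itemize}
\item[$\circ$] If $i$ is a covering coordinate, $F_i=\bigcup_kK_{i,k}$ is defined from the stems at $i$ as in Section~\ref{sec:prelim}.
\item[$\circ$] If $i\in Z_j$, then $F_i=\{c_j\oplus c_i\}$, where $\oplus$ interleaves two reals.
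\item[$\circ$] In all other cases $F_i=\emptyset$.
\end{itemize}
Then $Y_D$ is the set of reals of $V[G_D]$ that lie in no $F_i$ with $i\in D$.

\begin{lemma}\label{lem:main}
Let $E$ be a segment, $B\sub E$ a segment, and $A$ a frame.
\begin{enumerate}
\item $\PP_E$ is ccc, and $\PP_B\lessdot\PP_E$.
\item If $G$ is $\PP_{A\cap B}$-generic, then every member of $\PP_B/G$ is compatible in $\PP_E$ with every member of $\PP_{A\cap E}/G$.
\item In $V[G_E]$, the pieces are meager and pairwise disjoint. If $D\sub E$ is a past of a covering coordinate $i\in E$, then every real of $V[G_D]$ lies in a piece indexed in $D\cup\{i\}$.
\item If $i\in E\setminus A$, then $F_i$ contains no real of $V[G_{A\cap E}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We assume the lemma for segments of smaller rank than $E$. These include all pasts of members of $E$ that are contained in $E$. Each step below is carried out for all segments of the rank of $E$ before passing to the next step.

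\smallskip\noindent\emph{Step 1: combining conditions.}
Let $D\sub D'\sub E$ be pasts of $i\in E$. Since $D$ is the intersection of $D'$ with a frame, (1) and (4) for $D'$ give $\PP_D\lessdot\PP_{D'}$ and $Y_D\sub Y_{D'}$. So if $D$ witnesses a condition $p$ with last coordinate $i$, then so does $D'$. It still does when $p\rest I_{<i}$ is replaced by an extension in $\PP_{D'}$. By Lemma~\ref{lem:pasts}(1), we can therefore enlarge a witness to accommodate finitely many given conditions with domains below $i$. Adding one coordinate at a time, we obtain two facts about conditions of $\PP_E$.
\begin{itemize}
\item[(a)] If $X$ is an initial segment of $I$, $\dom(t)\sub X$, and $t\leq q\rest X$, then $t\cup q\rest(I\setminus X)$ is a condition.
\item[(b)] If $p$ and $q$ have the same string or stem at each common coordinate, then their coordinatewise union is a condition.
\end{itemize}
By (a), $\PP_{E\cap X}\lessdot\PP_E$. By (b) and the $\Delta$-system lemma, $\PP_E$ is ccc.

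Let $D\sub E$ be a past of $i\in E$. Since $D$ witnesses every condition of $\PP_{D\cup\{i\}}$ with last coordinate $i$, this poset is equivalent to $\PP_D$ followed by Cohen forcing or by $\Sf(Y_D)$, according to the kind of $i$. If $i$ is a covering coordinate, then $D$ ends with $\w_1$ consecutive Cohen coordinates whose pieces are empty. So $V[G_D]$ is obtained by adding $\aleph_1$ Cohen reals to a model containing the family of all pieces indexed in $D$. This is the setting of Lemmas~\ref{lem:cohen} and~\ref{lem:avoid}.

\smallskip\noindent\emph{Step 2: incompatibility.}
Suppose $p,q\in\PP_{A\cap E}$ have a common extension $t\in\PP_E$. Let $i$ be the last coordinate of $\dom(p)\cup\dom(q)$. Choose a past $D\sub E$ of $i$ so large that $t\rest I_{\leq i}\in\PP_{D\cup\{i\}}$ and $p,q\in\PP_{(A\cap D)\cup\{i\}}$. Then $t\rest I_{<i}$ forces that $p\rest I_{<i}$ and $q\rest I_{<i}$ belong to $G_{A\cap D}$, and that $p(i)$ and $q(i)$ are compatible if both are defined. As $\PP_{A\cap D}\lessdot\PP_D$, the same is forced by a common extension of $p\rest I_{<i}$ and $q\rest I_{<i}$ in $\PP_{A\cap D}$. Following it by the union of $p(i)$ and $q(i)$ gives a common extension of $p$ and $q$ in $\PP_{A\cap E}$.

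\smallskip\noindent\emph{Step 3: reductions.}
We prove the following statement.
\begin{equation}\label{eq:R}
\text{Every }p\in\PP_B\text{ has a reduction to }\PP_{A\cap E}\text{ that lies in }\PP_{A\cap B}.\tag{$*$}
\end{equation}
We may assume $p\neq\emptyset$. Let $i$ be its last coordinate, let $D\sub B$ be a witness, and put $p^-=p\rest I_{<i}$. If $i\notin A$, let $r=r^-$ be any reduction of $p^-$ from $\PP_D$ to $\PP_{A\cap D}$. If $i\in A$ is a Cohen coordinate, take such an $r^-$ and let $r=r^-\cup\{(i,p(i))\}$.

In the remaining case, $i\in A$ is a covering coordinate. Write $p(i)=(u,\set{(k_l,\dot y_l)}{l<n})$. Let $G$ be $\PP_{A\cap D}$-generic with $p^-\in\PP_D/G$. In $V[G]$, let $H$ be the set of tuples $\bar x$ such that, for every $m$, some extension of $p^-$ in $\PP_D/G$ forces $\dot y_l\rest m=x_l\rest m$ for all $l<n$. This set is closed. Forcing with $\PP_D/G$ below $p^-$ produces a member of $H$, namely $\bar y$, none of whose entries lies in a piece indexed in $A\cap D$. By Lemma~\ref{lem:cohen}, $H$ has a member $\bar x$ with all entries in $Y_{A\cap D}$. Since $\bar x\in H$, the stem $u$ excludes no $(k_l,x_l)$. Choose nice $\PP_{A\cap D}$-names $\dot x_l$, and a reduction $r^-\in G$ of $p^-$ forcing these facts about $\bar x$. Let $r$ be $r^-$ followed at $i$ by $(u,\set{(k_l,\dot x_l)}{l<n})$.

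In all three cases $r\in\PP_{A\cap B}$. Let $q\leq r$ in $\PP_{A\cap E}$, and put $q^-=q\rest I_{<i}$. Choose a past $D'$ of $i$ with $D\sub D'\sub E$, so large that $q^-\in\PP_{A\cap D'}$ and, if $i\in A$, that $A\cap D'$ witnesses $q\rest I_{\leq i}$. Take a $\PP_{A\cap D'}$-generic filter containing $q^-$, and now let $G$ be its restriction to $\PP_{A\cap D}$. Then $r^-\in G$, so $p^-\in\PP_D/G$.

In the first two cases put $p'=p^-$. In the third, let $v$ be the stem of $q(i)$, and let $m$ exceed the lengths of the strings in $v$. Choose $p'\leq p^-$ in $\PP_D/G$ forcing $\dot y_l\rest m=x_l\rest m$ for all $l$, where $x_l$ is the value of $\dot x_l$ under $G$. Since $v$ excludes no $(k_l,x_l)$, the condition $p'$ forces that $v$ excludes no $(k_l,\dot y_l)$.

By (2) for $D'$, the conditions $p'$ and $q^-$ have a common extension $t\in\PP_{D'}$. Follow $t$ at $i$ by $p(i)$ in the first case, and by the union of $p(i)$ and $q(i)$ in the other two. The result is a condition extending $p$ and $q\rest I_{\leq i}$. By (a), $p$ is compatible with $q$. This proves \eqref{eq:R}.

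Step 2 and \eqref{eq:R}, with $B=E$, give $\PP_{A\cap E}\lessdot\PP_E$. Every segment contained in $E$ is an initial segment of a set of the form $A\cap E$, so (1) follows.

For (2), let $p\in\PP_B/G$ and $q\in\PP_{A\cap E}/G$. Choose $r_0\in G$ that is a reduction of both to $\PP_{A\cap B}$, and choose $p'\leq p,r_0$ in $\PP_B$. Let $r\in\PP_{A\cap B}$ be a reduction of $p'$ to $\PP_{A\cap E}$. Then $r$ and $r_0$ have a common extension in $\PP_{A\cap B}$, which is compatible with $q$. So $q$ has an extension in $\PP_{A\cap E}$ below $r$, and this extension is compatible with $p'$.

\smallskip\noindent\emph{Step 4: the pieces.}
The singleton pieces are clearly distinct. If $i$ is a covering coordinate and $D\sub E$ is a past of $i$, then $F_i$ is generic over $V[G_D]$ for $\Sf(Y_D)$. By Lemma~\ref{lem:step}, it is meager, contains $Y_D$, and is disjoint from all pieces indexed in $D$. Every member of $E_{<i}$ belongs to some such $D$. This proves (3).

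\smallskip\noindent\emph{Step 5: proof of} (4).
Let $i_0\in E\setminus A$. Let $\dot K$ name one of the closed sets $K_{i_0,k}$, or the singleton $F_{i_0}$ if $i_0\in Z\setminus J$. Suppose that $p$ forces $\dot z\in\dot K$, where $\dot z$ is a $\PP_{A\cap E}$-name. We may assume $i_0\in\dom(p)$. Let $i$ be the last coordinate of $p$, let $D\sub E$ witness $p$, and put $E'=D\cup\{i\}$. Take a $\PP_{E'}$-generic filter $G_{E'}$ containing $p$. It determines $K$.

In $V[G_{A\cap E'}]$, choose a real $z_0$ each of whose initial segments is forced to be an initial segment of $\dot z$ by some member of $\PP_{A\cap E}/G_{A\cap E'}$. By (2), these conditions are compatible with every member of $G_{E'}$. So no member of $G_{E'}$ forces $[z_0\rest m]\cap\dot K=\emptyset$, for any $m$. Hence $z_0\in K$.

Suppose $i_0<i$. We claim that $K$ contains a real of $V[G_{A\cap D}]$, contradicting (4) for $D$. If $i\notin A$, then $z_0$ is such a real. If $i\in A$ is a covering coordinate, apply Lemma~\ref{lem:avoid} with $M=V[G_{A\cap D}]$, $N=V[G_D]$ and $Y'=Y_D$. If $i\in A$ is a Cohen coordinate, take a Cohen name for $z_0$ in $V[G_{A\cap D}]$ and a Cohen condition forcing it into $K$ over $V[G_D]$. Interpreting the name along a decreasing sequence below that condition gives the required real.

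Finally, suppose $i_0=i$. Then $z_0\in V[G_{A\cap D}]$. If $i\in Z$ this is impossible, since $c_i\notin V[G_D]$. So $i$ is a covering coordinate. By Lemma~\ref{lem:pasts}(3) and the ccc, $z_0\in V[G_{(A\cap D)_{<i'}}]$ for some covering coordinate $i'\in A\cap D$ having $(A\cap D)_{<i'}$ as a past. By (3), $z_0$ lies in a piece indexed in $A\cap D$, and hence not in $F_i$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:support}
Every condition of $\PP_I$ belongs to $\PP_A$ for some small frame $A$, and every nice $\PP_I$-name for a real is a $\PP_A$-name for some small frame $A$. For any frame $A$, we have $|\PP_A|\leq|A|^{\aleph_0}$.
\end{lemma}
\begin{proof}
We show by induction on the rank of $E$ that each $p\in\PP_E$ lies in $\PP_{A\cap E}$ for a small frame $A$. Let $i$ be the last coordinate of $p$, and let $D\sub E$ be a witness. By the ccc, $p\rest I_{<i}$ and the names in $p(i)$ involve only countably many conditions of $\PP_D$. Choose a small frame $A$ containing $i$ such that they all lie in $\PP_{A\cap D}$. Then $A\cap D$ witnesses $p$. The statement about names follows by the ccc.

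The bound on $|\PP_A|$ is another induction on rank. For each coordinate it suffices to use the at most $|A|$ witnesses described in the proof of Lemma~\ref{lem:pasts}(1).
\end{proof}

We close this section by noting two kinds of isomorphisms. Each is obtained by renaming coordinates, hereditarily, in conditions and names. For $W\sub Z$, let $\PP^W$ denote the poset of the frame consisting of $W$ and all the blocks, provided this is a frame.

\begin{lemma}\label{lem:iso}
\ 
\begin{enumerate}
\item Let $A$ be a frame. Let $b$ be an inserted block of level $\delta$ lying below every block of $A$ of that level. Let $\eta<\delta$ exceed all the levels below $\delta$ that occur in $A$. Then the order isomorphism $A\cup b\to A\cup b_\eta$ that fixes $A$ induces an isomorphism $\PP_{A\cup b}\to\PP_{A\cup b_\eta}$ that fixes $\PP_A$.
\item Suppose $\PP^W$ and $\PP^{W'}$ are defined. Let $\pi\colon W\to W'$ be a bijection taking $W\cap J$ onto $W'\cap J$, and $W\cap Z_j$ onto $W'\cap Z_{\pi(j)}$ for each $j\in W\cap J$. Then $\pi$ induces an isomorphism $\PP^W\to\PP^{W'}$.
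\end{enumerate}
\end{lemma}
\begin{proof}
(1) Adding or deleting one block does not change the limit levels of a set of blocks. Moreover, neither $b$ nor $b_\eta$ is the main block of a limit level of $A$. So the map matches the frames contained in $A\cup b$ with those contained in $A\cup b_\eta$. It also matches pasts. Indeed, the finiteness requirement holds automatically for coordinates in $b$, is absent for coordinates in $b_\eta$, and is unaffected by one block for the other coordinates. The assertion follows by induction on rank.

(2) The part of the forcing on $W$ is the finite support product of Cohen forcing, whatever the order of $W$. The map $\pi$ matches the singleton pieces, and it matches the pasts of each coordinate outside $Z$. Again we finish by induction on rank.
\end{proof}

\section{A proof of the main theorem}\label{sec:main}

We prove a version of the main theorem that also specifies $\covM$ and $\dd$.

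\begin{theorem}\label{thm:full}
Assume \gch. Let $C$ be admissible, with minimum $\theta$ and maximum $\lambda$. If $\theta=\aleph_1$, let $\mu=\aleph_1$. Otherwise let $\mu$ be a regular cardinal with $\aleph_2\leq\mu\leq\theta$, such that $\mu\geq\cf(\theta)$ in case $\theta$ is singular. Then there is a ccc extension in which $\cc=\lambda$, $\covM=\dd=\mu$, and
$$\spC=\spG=\set{\kappa\in\spB}{\kappa\geq\theta}=C.$$
\end{theorem}

Such a $\mu$ always exists. We now choose the remaining data of Section~\ref{sec:iteration}. Let $|J|=\lambda$, and choose the $Z_j$ so that $\set{|Z_j|}{j\in J}=C$. If $\theta=\aleph_1$, then $S$ is empty. Otherwise $S$ is stationary in $\mu$, and we choose regular uncountable cardinals $\kappa_\delta\leq\theta$ such that
$$S_\nu=\set{\delta\in S}{\kappa_\delta>\nu}$$
is stationary for every $\nu<\theta$. For regular $\theta$, take $\kappa_\delta=\theta$. For singular $\theta$, split $S$ into $\cf(\theta)$ stationary sets and assign to them regular uncountable cardinals cofinal in $\theta$.

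There are at most $\theta$ blocks, and $|I|=\lambda$. Let $G$ be $\PP_I$-generic. For a block $b$, write $c(b)$ for the Cohen real at its first coordinate.

\begin{lemma}\label{lem:lower}
In $V[G]$, we have $\cc=\lambda$ and $C\sub\spC$.
\end{lemma}
\begin{proof}
The forcing adds $\lambda$ Cohen reals and has size $\lambda^{\aleph_0}=\lambda$, so $\cc=\lambda$. By the ccc, each real lies in $V[G_{I_{<i}}]$ for some covering coordinate $i$ of a main block. So by Lemma~\ref{lem:main}(3), the nonempty pieces partition $2^\w$ into $F_\sigma$ sets.

Fix $j\in J$. The Cantor set $\set{c_j\oplus x}{x\in2^\w}$ contains exactly $|Z_j|$ of the singleton pieces indexed in $Z$, and it meets at most $\theta\leq|Z_j|$ other pieces. It therefore has a partition into $|Z_j|$ $F_\sigma$ sets, and Lemma~\ref{lem:space} gives $|Z_j|\in\spC$.
\end{proof}

\begin{lemma}\label{lem:d}
In $V[G]$, we have $\covM=\dd=\mu$.
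\end{lemma}
\begin{proof}
Let $M_\alpha$ be the extension of $V$ by the coordinates below $b_\alpha$. Fewer than $\mu$ reals always lie in a single $M_\alpha$, and $c(b_\alpha)$ is Cohen over $M_\alpha$. Hence $\covM\geq\mu$.

Let $Q$ be the set of eventually zero reals, and identify $2^\w\setminus Q$ with $\Z^\w$ by a homeomorphism in $V$. Fix $\alpha>0$, and let $i$ be the first covering coordinate of $b_\alpha$. The points of $Q$ lie in earlier pieces, so $F_i$ is a $\sigma$-compact subset of $\Z^\w$. For $f\in\Z^\w\cap M_\alpha$, both $c(b_\alpha)$ and $c(b_\alpha)+f$ are Cohen over $M_\alpha$. They avoid the earlier pieces, which are meager and coded in $M_\alpha$, and so they lie in $F_i$. Thus the $\sigma$-compact set $F_i-F_i$ contains $\Z^\w\cap M_\alpha$. It follows that $\Z^\w$ is a union of $\mu$ compact sets, so $\covM\leq\dd\leq\mu$.
\end{proof}

The next lemma says that a Borel set cannot separate the Cohen real of a sufficiently early inserted block from the Cohen reals of all lower levels.

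\begin{lemma}\label{lem:reflect}
Let $A$ be a small frame and $\dot B$ a $\PP_A$-name for a Borel set. Let $b$ be an inserted block of level $\delta$ lying below every block of $A$ of that level. Then $\PP_I$ forces that if $c(b)\in\dot B$, then $c(b_\eta)\in\dot B$ for some $\eta<\delta$.
\end{lemma}
\begin{proof}
Suppose $p$ forces $c(b)\in\dot B$. Choose a small frame $A'\supseteq A\cup b$ with $p\in\PP_{A'}$. Since $\cf(\delta)=\w_1$, some $\eta<\delta$ exceeds all the levels below $\delta$ that occur in $A'$.

Take a generic filter $G_I$ containing $p$. Some $q\in G_{A\cup b}$ forces $c(b)\in\dot B$. Let $q'\in\PP_{A\cup b_\eta}$ be the image of $q$ under the isomorphism of Lemma~\ref{lem:iso}(1). This isomorphism fixes $\PP_A$, so $q'$ forces $c(b_\eta)\in\dot B$, and $q'\in\PP_{A\cup b_\eta}/G_A$. Also $p\in\PP_{A'}/G_A$, and $A'\cap(A\cup b_\eta)=A$. By Lemma~\ref{lem:main}(2), $p$ and $q'$ are compatible. The lemma follows by density.
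\end{proof}

\begin{lemma}\label{lem:small}
In $V[G]$, there is no partition of $2^\w$ into fewer than $\theta$ meager Borel sets.
\end{lemma}
\begin{proof}
For $\theta=\aleph_1$ this is the Baire category theorem, so assume $\theta>\aleph_1$. Suppose $\set{B_\xi}{\xi<\nu}$ is such a partition, with $\nu<\theta$. In $V$, choose small frames $A_\xi$ and $\PP_{A_\xi}$-names for the $B_\xi$. For $\delta\in S_\nu$, the frames $A_\xi$ contain fewer than $\kappa_\delta$ blocks altogether. As $\kappa_\delta$ is regular, there is an inserted block $b^*_\delta$ of level $\delta$ lying below all their blocks of that level.

Work in $V[G]$. For $\delta\in S_\nu$, let $\xi(\delta)$ be the index with $c(b^*_\delta)\in B_{\xi(\delta)}$. By Lemma~\ref{lem:reflect}, there is $\eta(\delta)<\delta$ with $c(b_{\eta(\delta)})\in B_{\xi(\delta)}$. The set $S_\nu$ is still stationary, by the ccc, so $\eta(\delta)$ is constant on a stationary set. Because the $B_\xi$ are disjoint, $\xi(\delta)$ is constant on that set too, say with value $\xi$.

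Choose $\delta$ in this stationary set above all the levels occurring in $A_\xi$. Then $A_\xi$ is a past of the first coordinate of $b^*_\delta$, so $c(b^*_\delta)$ is Cohen over $V[G_{A_\xi}]$. But it belongs to $B_\xi$, which is a meager set coded in that model. This is a contradiction.
\end{proof}

The cardinals above $\theta$ are handled by an isomorphism-of-names argument of the kind used in \cite{Blass,ShSp,BBP,FS2}.

\begin{lemma}\label{lem:large}
If $\theta<\nu<\lambda$ and $\nu\notin C$, then $\nu\notin\spB$ in $V[G]$.
\end{lemma}
\begin{proof}
Work in $V$. We first find a regular $\rho\leq\nu$ such that $C\cap\nu\sub\rho$ and $\tau^{\aleph_0}<\rho$ for all $\tau<\rho$. If $\nu$ is regular and is not the successor of a cardinal of countable cofinality, take $\rho=\nu$. Otherwise, by admissibility, $\nu$ is $\sigma$ or $\sigma^+$ for a singular cardinal $\sigma\notin C$, and $C\cap\sigma$ is bounded in $\sigma$. Take $\rho=(\sup(C\cap\sigma))^{++}$. In either case $\theta^{\aleph_0}<\rho$.

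Suppose $p$ forces that $\dot B_\xi$, for $\xi<\nu$, are pairwise disjoint Borel sets, and that $\dot x_\xi\in\dot B_\xi$. We find a real forced by $p$ to lie in none of them. Using nice names and Lemma~\ref{lem:support}, choose countable sets $W_\xi\sub Z$ such that $\dot B_\xi$ and $\dot x_\xi$ are $\PP^{W_\xi}$-names. We arrange that each $W_\xi$ contains a fixed countable $W$ with $p\in\PP^W$.

There is $X\sub\nu$ of size $\rho$ such that the sets $W_\eta$, for $\eta\in X$, form a $\Delta$-system with root $R$. If $j\in R\cap J$ and $|Z_j|\leq\nu$, then $|Z_j|<\rho$. Discarding fewer than $\rho$ indices, we may assume that $W_\eta\setminus R$ is disjoint from all such $Z_j$, for each $\eta\in X$.

Call a bijection \emph{suitable} if it is as in Lemma~\ref{lem:iso}(2) and fixes $R$ pointwise. The $W_\eta$ fall into at most $2^{\aleph_0}$ classes under suitable bijections. Each $\PP^{W_\eta}$ has at most $\theta^{\aleph_0}$ nice names for reals. Thinning $X$ again, we may fix $\eta_0\in X$ and assume that for each $\eta\in X$, some suitable bijection $W_\eta\to W_{\eta_0}$ takes $\dot x_\eta$ to $\dot x_{\eta_0}$.

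There is a suitable bijection from $W_{\eta_0}$ onto a set $W^*$ such that $W^*\setminus R$ is disjoint from $\bigcup_{\xi<\nu}W_\xi$. To obtain it, move each $j\in(W_{\eta_0}\cap J)\setminus R$ to an unused member $j'$ of $J$, and move $W_{\eta_0}\cap Z_j$ into $Z_{j'}$. This is possible because $|J|>\nu$. The remaining points of $W_{\eta_0}\setminus R$ lie in sets $Z_j$ with $j\in R$ and $|Z_j|>\nu$, and can be moved to unused points of the same sets. Let $\dot x^*$ be the image of $\dot x_{\eta_0}$.

Fix $\xi<\nu$. Choose $\eta\in X\setminus\{\xi\}$ with $W_\eta\cap W_\xi\sub R$. The composite bijection $W_\eta\to W^*$, together with the identity on $W_\xi$, is a suitable bijection $W_\eta\cup W_\xi\to W^*\cup W_\xi$. The induced isomorphism fixes $p$ and $\dot B_\xi$, and takes $\dot x_\eta$ to $\dot x^*$. Since $p$ forces $\dot x_\eta\notin\dot B_\xi$, it forces $\dot x^*\notin\dot B_\xi$.
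\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
In $V[G]$ we have
$$C\sub\spC\sub\spG\sub\set{\kappa\in\spB}{\kappa\geq\theta}\sub C.$$
The first inclusion is Lemma~\ref{lem:lower}, and the second is trivial. The third follows from Corollary~\ref{cor:meager} and Lemma~\ref{lem:small}, and the fourth from Lemma~\ref{lem:large} and $\cc=\lambda$. Lemma~\ref{lem:d} gives the values of $\covM$ and $\dd$.
\end{proof}

The proof does not decide which cardinals strictly between $\aleph_1$ and $\theta$ belong to $\spB$. It also needs $\dd\geq\aleph_2$ whenever $\theta>\aleph_1$.

\begin{question}
Assume \gch. Given an admissible set $C$ containing $\aleph_1$, and any $\theta\in C$, is there a ccc extension in which $\spB=C$ and $\aT=\theta$?
\end{question}

\begin{question}
Is it consistent that $\dd=\aleph_1$ and $\aT=\aleph_\w$?
\end{question}

\section{The $G_\delta$ partition spectrum}\label{sec:Gdelta}

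By Theorem~\ref{thm:full}, the equality $\covM=\min\spG$ can fail when $\covM$ is any regular cardinal above $\aleph_1$. We now show that $\spG$, unlike $\spC$, can fail to be a final segment of $\spB$.

\begin{theorem}\label{thm:random}
Suppose $\covM=\cc$. After forcing with the measure algebra of $2^{\w_1}$, we have $\spG=\{\aleph_1,\cc\}$.
\end{theorem}
\begin{proof}
The forcing preserves the value of $\cc$. It adds a non-null set of size $\aleph_1$, so $\covM=\aleph_1$ in the extension. Given closed nowhere dense sets $H_\xi$, for $\xi<\w_1$, covering $\R$, the sets $H_\xi\setminus\bigcup_{\eta<\xi}H_\eta$ are $G_\delta$, and uncountably many are nonempty. Hence $\aleph_1\in\spG$.

Suppose some condition forces that $\set{\dot B_\xi}{\xi<\nu}$ is a partition of $\R$ into nonempty $G_\delta$ sets, where $\aleph_1<\nu<\cc$. Let $P$ be the product measure conditioned on that condition. For infinite $\alpha<\w_1$, let $X_\alpha$ be the Polish space of measurable functions $2^\alpha\to\R$, modulo null sets, with convergence in measure. We regard its members as names for real numbers. Every real number in the extension has a name in some $X_\alpha$. Define
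$$\phi_\xi(x)=P\big([\![x\in\dot B_\xi]\!]\big).$$
Then $\sum_\xi\phi_\xi=1$. Each $\phi_\xi$ is positive somewhere on some $X_\alpha$. Since $\nu>\aleph_1$, we may fix one $\alpha$ that works for uncountably many $\xi$.

If $\dot U$ names an open set, then $x\mapsto P([\![x\in\dot U]\!])$ is lower semicontinuous on $X_\alpha$. To see this, represent $\dot U$ by a measurable family of open sets, pass to an almost everywhere convergent subsequence, and apply Fatou's lemma. For finite $a\sub\nu$, the set $\bigcup_{\xi\in a}\dot B_\xi$ is forced to be a decreasing intersection of countably many open sets. So $\phi_a$ is an infimum of countably many lower semicontinuous functions, and $\set{x}{\phi_a(x)\geq r}$ is $G_\delta$ for every $r$. Lemma~\ref{lem:unity} now gives $\covM\leq\nu<\cc$ in the ground model, a contradiction.
\end{proof}

It remains to supply Borel partitions that survive the random reals. We use a product of almost disjoint codings, as in Harrington \cite{Harrington}.

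\begin{theorem}\label{thm:final}
If $\lambda^{\aleph_0}=\lambda$ and $\lambda$ is uncountable, there is a ccc extension in which $\cc=\lambda$, every cardinal in $[\aleph_1,\lambda]$ belongs to $\spB$, and $\spG=\{\aleph_1,\lambda\}$.
\end{theorem}
\begin{proof}
After adding $\lambda$ Cohen reals, we may assume $\cc=\lambda$. For each uncountable $\kappa<\lambda$, fix a set $Y_\kappa\sub2^\w$ of size $\kappa$. Force with the finite support product of $\lambda$ copies of Cohen forcing and, for each $\kappa$, of $\w_1$ copies of $\Sf(Y_\kappa)$. Let $F_{\kappa,\xi}$, for $\xi<\w_1$, be the $F_\sigma$ sets added by the latter. The product is ccc, and each new real depends on countably many factors. So $\covM=\cc=\lambda$ in the resulting model $V_1$. Let $V_2$ be the extension of $V_1$ by the measure algebra of $2^{\w_1}$. By Theorem~\ref{thm:random}, $\spG=\{\aleph_1,\lambda\}$ in $V_2$.

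We claim that $Y_\kappa=\bigcap_{\xi<\w_1}F_{\kappa,\xi}$ in $V_2$. One inclusion holds by Lemma~\ref{lem:step}. For the other, work in $V_1$ and suppose that a condition $p$ in the measure algebra forces $\dot x\notin Y_\kappa$. The distribution $m$ of $\dot x$, conditioned on $p$, is a Borel probability measure with no atom in $Y_\kappa$. It is coded in the extension by countably many factors of the product. Some $F_{\kappa,\xi}$ is generic over that extension, and Lemma~\ref{lem:step} gives $m(F_{\kappa,\xi})=0$. Thus $p$ forces $\dot x\notin F_{\kappa,\xi}$, proving the claim.

The singletons of $Y_\kappa$, together with the nonempty sets among
$$\bigcap_{\eta<\xi}F_{\kappa,\eta}\setminus F_{\kappa,\xi}\qquad(\xi<\w_1),$$
therefore partition $2^\w$ into $\kappa$ Borel sets.
\end{proof}

For $\lambda=\aleph_3$, this gives a model in which $\aleph_1\in\spG$ and $\aleph_2\in\spB\setminus\spG$. The main theorem shows that every admissible set is a possible value of $\spG$. Whether the converse holds when $0^\dagger$ does not exist depends on the following question of Brian \cite[Question 5.8]{Brian}, which we leave open.

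\begin{question}
Suppose $0^\dagger$ does not exist, $\kappa\in\spG$, and $\cf(\kappa)=\w$. Must $\kappa^+$ belong to $\spG$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Blass} A. Blass, \emph{Simple cardinal characteristics of the continuum}, in: Set Theory of the Reals, Israel Math. Conf. Proc. 6 (1993), 63--90.

\bibitem{Brendle02} J. Brendle, \emph{Mad families and iteration theory}, in: Logic and Algebra, Contemp. Math. 302 (2002), 1--31.

\bibitem{Brendle03} J. Brendle, \emph{The almost-disjointness number may have countable cofinality}, Trans. Amer. Math. Soc. 355 (2003), 2633--2649.

\bibitem{BBP} W. Brian, \emph{Partitioning the real line into Borel sets}, J. Symb. Log., published online 2023; arXiv:2112.00535. Numbering refers to the arXiv version.

\bibitem{Brian} W. Brian, \emph{The Borel partition spectrum at successors of singular cardinals}, Proc. Amer. Math. Soc. 151 (2023); arXiv:2210.11962. Numbering refers to the arXiv version.

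\bibitem{BM} W. Brian and A. W. Miller, \emph{Partitions of $2^\omega$ and completely ultrametrizable spaces}, Topology Appl. 184 (2015), 61--71.

\bibitem{FS1} V. Fischer and L. Schembecker, \emph{Partitions of the Baire space into compact sets}, arXiv:2312.09994.

\bibitem{FS2} V. Fischer and L. Schembecker, \emph{Realizing arbitrarily large spectra of $\mathfrak a_T$}, arXiv:2312.10006.

\bibitem{FT} V. Fischer and A. T\"ornquist, \emph{Template iterations and maximal cofinitary groups}, Fund. Math. 230 (2015), 205--236.

\bibitem{FrSh} D. H. Fremlin and S. Shelah, \emph{On partitions of the real line}, Israel J. Math. 32 (1979), 299--304.

\bibitem{Harrington} L. Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic 12 (1977), 1--24.

\bibitem{MS} D. A. Martin and R. M. Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic 2 (1970), 143--178.

\bibitem{Mejia} D. A. Mej\'ia, \emph{Template iterations with non-definable ccc forcing notions}, Ann. Pure Appl. Logic 166 (2015), 1071--1109.

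\bibitem{Miller} A. W. Miller, \emph{Covering $2^\omega$ with $\omega_1$ disjoint closed sets}, in: The Kleene Symposium, North-Holland, 1980, 415--421.

\bibitem{Shelah} S. Shelah, \emph{Two cardinal invariants of the continuum $(\mathfrak d<\mathfrak a)$ and FS linearly ordered iterated forcing}, Acta Math. 192 (2004), 187--223.

\bibitem{ShSp} S. Shelah and O. Spinas, \emph{Mad spectra}, J. Symb. Log. 80 (2015), 901--916.

\bibitem{Spinas} O. Spinas, \emph{Partition numbers}, Ann. Pure Appl. Logic 90 (1997), 243--262.

\end{thebibliography}

\end{document}
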